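\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newenvironment{pf}{\par\noindent{\it Proof.} }{\hfill$\Box$\par\medskip}
\def\l{\lambda}
\def\a{\alpha}

\begin{document}
\title{A general solution for the Kepler change of time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized Kepler change of time exchanges the energy with a coupling
constant. It can be applied once an integrable system has been included in a
family of integrable systems. For any given system we find all analytic
families whose integrals are polynomial in the coupling constant, near their
regular points. They are in one-to-one correspondence with the convergent
series of an explicit form in $n+1$ variables, and the change of time
transposes two arguments of the series. We show that the separable pairs of
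systems are exceptional, construct non-separable integrable Finsler
deformations of St\"ackel systems on closed manifolds, and prove that every
regular family has a formal local quantization.
\end{abstract}

\section{Introduction}

The oscillator gives a first idea of the result. The functions
$p_j^2+\l q_j^2$, $j=1,2$, are in involution for every coupling constant
$\l$. If we equate their sum to $E$ and solve for $\l$, we get a new Hamilton
function, that of the Kepler problem in parabolic coordinates. The whole
family is encoded by one function. Indeed, $h_j=p_j^2$ and $t_j=q_j/2p_j$ are
conjugate variables, and in the domain $p_j,q_j>0$ the coefficients
$J_j=q_j^2$ are determined by
\[
t_j=\frac{\partial F}{\partial h_j},\qquad F=\sqrt{h_1J_1}+\sqrt{h_2J_2}.
\]
We shall see that every regular family has a description of this kind.

Tsiganov \cite{ts99,ts00} asked how to construct, for a given integrable
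system, the changes of time that lead to another integrable system. He gave
them for the St\"ackel systems, the Toda lattices and several other models.
His general statement \cite[Proposition 2]{ts00} is the following: if each of
the three sets $\{I_j\}$, $\{J_j\}$, $\{I_j-J_j\}$ is in involution, then the
ratio $I_m/J_m$ is integrable. The pairs that he supplies for it have a
common St\"ackel matrix.

The transformation is also known as the coupling constant metamorphosis
\cite{hgdr} or the St\"ackel transform \cite{bkm}. Sergyeyev and B\l{}aszak
\cite{sb} extended it to several parameters entering nonlinearly. Kalnins,
Miller and Post \cite{kmp} treated integrals of higher order and operators.
All these theorems take a family of integrable systems as their input and
leave open which families exist.

Here we determine the families. We assume that the integrals are polynomial
in $\l$, as they are when one multiplies the potential of a natural system
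with polynomial integrals by $\l$. The main result is Proposition 1. It
gives all regular families containing a given system, without repetitions, in
terms of one free function of $n+1$ variables. The remaining sections apply
this description to separation of variables, to geodesic flows and to
quantization.

Our method is borrowed from hyperk\"ahler geometry. It adapts the generalized
Legendre transform of Lindstr\"om and Ro\v{c}ek \cite{lr}, whose twistor
meaning and converse were found by Ivanov and Ro\v{c}ek \cite{ir} and by
Bielawski \cite{bi}. There the symplectic form is quadratic in the parameter.
Here it is constant, which changes the constraints. Rational curves of
foliations also appear in the theory of Kronecker webs \cite{za}. For
families linear in $\l$ we meet the classical equations of Hilbert's fourth
problem, and we give the references in Section 4.

\section{Families of integrable systems and the reduced action}

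Let $h_1,\dots,h_n$ be analytic integrals in involution on a
$2n$-dimensional phase space $\cal M$, independent at a point $x_0$. Near
$x_0$ we fix conjugate times $t_j$, so that the symplectic form is
\[
\Omega=\sum dh_j\wedge dt_j=-d\theta,\qquad \theta=\sum t_j\,dh_j,
\]
and we put $h(x_0)=t(x_0)=0$. We work in the complex domain. The differential
$d$ acts on the point of $\cal M$ and never on $\l$.

A {\it family of type} $(d_1,\dots,d_n)$, $d_j\geq1$, is a set of polynomials
\[
I_j(\l)=I_{j,0}+I_{j,1}\l+\dots+I_{j,d_j}\l^{d_j},\qquad j=1,\dots,n,
\]
whose coefficients are analytic functions on $\cal M$, such that
$\{I_j(\l),I_k(\l)\}=0$ for all $\l$. It {\it contains} the given system if
$I_{j,0}=h_j$. Subtracting constant polynomials, we always assume that
$I(\l)$ vanishes at $x_0$. We write
\[
I^+_j=I_j(\l),\qquad I_j^-=\l^{-d_j}I_j(\l).
\]
The family is {\it regular} at $x_0$ if the differentials $dI_j^+$ are
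independent at $x_0$ for every $\l\in\mathbb C$, and the $dI^-_j$ are
independent at $x_0$ for $\l=\infty$. The level sets of $I^\pm$ are then
Lagrangian. We call them {\it leaves}.

The non-regular points form the projection to $\cal M$ of the critical set in
${\cal M}\times\mathbb{CP}^1$. By Remmert's theorem this projection is an
analytic set. On a connected phase space, therefore, almost all points are
regular as soon as one is. This happens whenever the critical set has
codimension at least two.

Let $D^+=\{|\l|\leq1\}$ and $D^-=\{|\l|\geq1\}\cup\{\infty\}$, and let
$\Gamma$ be their common circle. A function is called {\it holomorphic on}
one of these sets $D$ if it is holomorphic near $\{x_0\}\times D$.

For a regular family the matrix of $dI^\pm$ at $x_0$ is a polynomial in
$\l^{\pm1}$ of constant rank $n$. By the Smith normal form it can be
completed to a square polynomial matrix with determinant one. The added rows
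define functions $z^\pm$, linear in $(h,t)$. By the inverse function theorem
and the compactness of $D^\pm$, the functions $(I^\pm,z^\pm)$ are coordinates
with values in a polydisc that does not depend on $\l\in D^\pm$. This has two
consequences on $D^\pm$ and on $\Gamma$:
\begin{itemize}
\item[(a)] a holomorphic function that is constant on the leaves is a
holomorphic function of $I^\pm$ and $\l$;
\item[(b)] the Poincar\'e lemma holds on the leaves, with holomorphic
dependence on all parameters.
\end{itemize}

The form $\theta$ is closed on the leaves. By (b) there are functions $S^\pm$
and $\pi_j^\pm$, holomorphic on $D^\pm$, such that
\begin{equation}\label{act}
\theta=dS^\pm+\sum_j\pi_j^\pm\,dI^\pm_j .
\end{equation}
Thus $S^\pm$ are two normalizations of the reduced action of Maupertuis, and
$(I^\pm,\pi^\pm)$ are canonical coordinates. On $\Gamma$ the difference of
the two actions is constant on the leaves. By (a),
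\begin{equation}\label{glue}
S^--S^+=f\bigl(I(\l),\l\bigr),\qquad
\pi^+_j-\l^{-d_j}\pi_j^-=\frac{\partial f}{\partial w_j}\bigl(I(\l),\l\bigr)
\end{equation}
for some function $f(w_1,\dots,w_n,\l)$, holomorphic near
$\{0\}\times\Gamma$. We call $f$ a {\it gluing function} of the family.

\section{The generalized Kepler change of time}

For a multi-index $\a$ put $\a\cdot d=\sum\a_jd_j$. Consider the series
\begin{equation}\label{ser}
f(w,\l)=\sum_{|\a|\geq2}\ \sum_{m=0}^{\a\cdot d-1}c_{\a,m}\,w^\a\l^{-m},
\qquad |c_{\a,m}|\leq C^{|\a|}\ \text{ for some }C.
\end{equation}
They converge near $\{0\}\times\Gamma$. Write the quadratic part as
$\frac12\sum c^{jk}_m w_jw_k\l^{-m}$ with $c_m^{jk}=c_m^{kj}$, and form the
square block Hankel matrix
\[
\Delta=\bigl(c^{jk}_{s+r}\bigr),\qquad
\text{rows }(j,s),\ 0\leq s<d_j,\qquad
\text{columns }(k,r),\ 1\leq r\leq d_k .
\]
For polynomials $w_j(\l)=\sum_{s=0}^{d_j}w_{j,s}\l^s$ with small coefficients
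we put
\[
F(w)=\frac1{2\pi i}\oint_\Gamma f\bigl(w(\l),\l\bigr)\,\frac{d\l}{\l}.
\]
The derivative $\partial F/\partial w_{j,s}$ is the coefficient of $\l^{-s}$
in the Laurent series of $(\partial f/\partial w_j)(w(\l),\l)$. In particular
$\partial^2F/\partial w_{j,s}\partial w_{k,r}=c^{jk}_{s+r}$ at $w=0$.

\begin{prop}
Let $f$ be a series (\ref{ser}) with $\det\Delta\neq0$. Then the equations
\begin{equation}\label{main}
w_{j,0}=h_j,\qquad \frac{\partial F}{\partial w_{j,0}}=t_j,\qquad
\frac{\partial F}{\partial w_{j,s}}=0\quad(0<s<d_j)
\end{equation}
have a unique small solution near $x_0$, and $I_j(\l)=w_j(\l)$ is a regular
family containing the given system.

Conversely, every family of type $(d_1,\dots,d_n)$ that is regular at $x_0$
and contains the given system is obtained in this way from exactly one such
series. Real families correspond to real series.
\end{prop}

\begin{pf}
{\it Construction.} The Jacobian matrix of (\ref{main}) with respect to the
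unknowns $w_{k,r}$, $r\geq1$, is $\Delta$ at $x_0$. The implicit function
theorem gives the solution $I(\l)$.

By (\ref{main}), the Laurent series of $(\partial f/\partial w_j)(I(\l),\l)$
has constant term $t_j$ and contains none of the powers
$\l^{-1},\dots,\l^{1-d_j}$. Hence it equals $\pi_j^+-\l^{-d_j}\pi_j^-$, where
$\pi^\pm$ are holomorphic on $D^\pm$ and $\pi^+=t$ at $\l=0$. In the same way
we split $f(I(\l),\l)=S^--S^+$ with $S^+=0$ at $\l=0$.

Differentiation of the last identity shows that the two forms
$dS^\pm+\sum\pi_j^\pm dI_j^\pm$ agree on $\Gamma$. Together they are
holomorphic on the Riemann sphere, so they do not depend on $\l$. Their value
at $\l=0$ is $\theta$. Thus (\ref{act}) holds, and
$\Omega=\sum dI_j^\pm\wedge d\pi_j^\pm$. Since $\Omega$ is nondegenerate,
$(I^\pm,\pi^\pm)$ are canonical coordinates for every $\l\in D^\pm$. This
proves both involutivity and regularity.

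{\it Existence of the series.} Take a regular family and its actions
(\ref{act}). At $\l=0$ the form $\theta$ vanishes on the leaves, so that
$S^+=g(h)$. Replacing $S^+$ by $S^+-g(I(\l))$, we get
\begin{equation}\label{norm}
S^+=0,\qquad \pi^+=t\qquad\text{at }\l=0 .
\end{equation}
Expand the gluing function as $\sum c_{\a,m}w^\a\l^{-m}$, $m\in\mathbb Z$.
For some $\delta>0$ and $R>1$ the Cauchy estimates give
$|c_{\a,m}|\leq{\rm const}\cdot\delta^{-|\a|}R^{-|m|}$.

The terms with $m<0$ sum to a function that is holomorphic on $D^+$ and
vanishes at $\l=0$. We absorb it in $S^+$, which preserves (\ref{norm}). The
terms with $m\geq\a\cdot d$, evaluated at $w=I(\l)$, are
$c_{\a,m}(I^-)^\a\l^{-(m-\a\cdot d)}$. Their sum is holomorphic on $D^-$, and
we absorb it in $S^-$. What remains is a gluing function with
$0\leq m<\a\cdot d$.

In the second equation (\ref{glue}) we now compare the coefficients of
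$\l^{-s}$, $0\leq s<d_j$. By (\ref{norm}) the result is (\ref{main}). At
$x_0$ these equations say that the terms with $|\a|=1$ vanish. So $f$ has the
form (\ref{ser}).

{\it Nondegeneracy.} Let $y_k(\l)=\sum_{r=1}^{d_k}y_{k,r}\l^r$ represent a
vector in the kernel of $\Delta$. Then
\[
\sum_k\frac{\partial^2f}{\partial w_j\partial w_k}(0,\l)\,y_k(\l)
=\rho_j^+-\l^{-d_j}\rho_j^-,
\]
where $\rho^\pm$ are holomorphic on $D^\pm$ and $\rho^+(0)=0$. Define tangent
vectors $Y^\pm(\l)$ at $x_0$ by
\[
dI_j^+(Y^+)=y_j,\qquad dI_j^-(Y^-)=\l^{-d_j}y_j,\qquad
d\pi_j^\pm(Y^\pm)=\rho_j^\pm .
\]
They are holomorphic on $D^\pm$. The differential of the second equation
(\ref{glue}) shows that $Y^+=Y^-$ on $\Gamma$. Hence they are equal to one
constant vector. At $\l=0$ this vector is annihilated by $dh$ and $dt$, so it
is zero, and $y=0$. Thus $\det\Delta\neq0$, and the family is the solution of
(\ref{main}).

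{\it Uniqueness.} Let two series $f$ and $f'$ give the same family. The first
step provides actions $S^\pm$ and $S'^\pm$ satisfying (\ref{act}) and
(\ref{norm}). By (a) we have $S^\pm-S'^\pm=g^\pm(I^\pm,\l)$, with $g^\pm$
holomorphic on $D^\pm$ and $g^+=0$ at $\l=0$. Therefore
\[
f-f'=g^-(\l^{-d_1}w_1,\dots,\l^{-d_n}w_n,\l)-g^+(w,\l).
\]
The right side contains only monomials with $m\geq\a\cdot d$ or $m<0$, and
the left side contains none of these. So $f=f'$.

Finally, the conjugate series gives the conjugate family, and the statement
on reality follows from uniqueness.
\end{pf}

For example, take the type $(1,2)$ and
$f=w_1^2/2\l+(w_2^2+w_1^2w_2)/2\l^2$. The equations (\ref{main}) give
\[
I_1=h_1+\l a,\qquad I_2=h_2-\l h_1a+\l^2\Bigl(t_2-\frac{a^2}2\Bigr),\qquad
t_1=a+h_1t_2-\frac32\,h_1a^2,
\]
where the last equation defines the function $a$.

We turn to the change of time. Let $d_1=1$ and $H=h_1$. By Proposition 1, the
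functions $v$ for which $H+\l v$ belongs to a regular family containing the
given system are exactly the functions ${\rm const}+I_{1,1}$. If
$v(x_0)\neq0$, a rescaling of $\l$ makes the constant equal to one. We solve
$H+\l v=E$ for $\l$ and put
\[
\Lambda=\frac{E-H}{v},\qquad \widetilde I_1(E)=\Lambda-E,\qquad
\widetilde I_j(E)=I_j(\Lambda),\quad j\geq2 .
\]
The new Hamilton function is $\Lambda$, the new coupling constant is $E$, and
the new time satisfies $d\tilde t=-v\,dt$. The involutivity of these
functions is known \cite{hgdr,sb}. The gluing function describes the
transformation as follows.

\begin{prop}
The polynomials $\widetilde I_j(E)$ form a regular family of the same type,
with gluing function
\[
\widetilde f(w_1,w_2,\dots,w_n,E)=f(-w_1,w_2,\dots,w_n,E+w_1).
\]
In the variables $(\l,\,w_1+\l)$, which are the coupling constant and the
energy, this is a transposition.
\end{prop}

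\begin{pf}
The equation $\Lambda=\l$ is equivalent to $I_1(\l)=E-\l$. Hence every level
set of $\widetilde I(E)$ is a leaf of the initial family. At $x_0$ we have
$\Lambda=E$, $d\widetilde I_1=-dI_1(E)$ and $d\widetilde I_j=dI_j(E)$ for
$j\geq2$, which gives regularity.

The function $\Lambda$ is constant on the new leaves, and near $x_0$ the
affine map $E\mapsto\Lambda$ is close to the identity. Therefore
$S^\pm|_{\l=\Lambda}$ are actions for the new family, holomorphic on $D^\pm$.
It remains to put $\l=\Lambda=E+\widetilde I_1$ in (\ref{glue}) and to note
that $I_1(\Lambda)=-\widetilde I_1$.
\end{pf}

\section{Pairs of integrable systems}

The hypothesis of \cite[Proposition 2]{ts00} means that $I_j+\l J_j$ is a
family of type $(1,\dots,1)$. Indeed, each bracket is a polynomial in $\l$ of
degree at most two, and the hypothesis says that its leading coefficient and
its values at $0$ and $-1$ vanish.

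If $(I,J)$ are coordinates, the family is regular. The converse holds too: by
(\ref{main}) the coordinates $(h,t)$ are functions of $(I,J)$. In this case
there are no constraints in (\ref{main}), and analyticity is not needed.

\begin{prop}
Let $(I,J)$ be smooth coordinates on a box. A two-form $\sigma$ vanishes on
the level sets of $I+\l J$ for all $\l$ if and only if
$\sigma=\sum G_{jk}\,dI_j\wedge dJ_k$ with a symmetric matrix $G$. Such a
form is closed if and only if $\partial G_{jk}/\partial I_l$ and
$\partial G_{jk}/\partial J_l$ are totally symmetric, that is, if and only if
\begin{equation}\label{hamel}
G_{jk}=\frac{\partial^2\Phi}{\partial I_j\partial J_k}
=\frac{\partial^2\Phi}{\partial I_k\partial J_j}
\end{equation}
for some function $\Phi$. Thus the smooth pairs with independent $I,J$
correspond to the solutions of (\ref{hamel}) with $\det G\neq0$.
\end{prop}

\begin{pf}
The value of $\sigma$ on two tangent vectors $(-\l u,u)$ and $(-\l u',u')$ of
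a level set is a quadratic polynomial in $\l$. Its three coefficients are the
$dI\wedge dI$ part of $\sigma$, the skew part of $G$ and the $dJ\wedge dJ$
part of $\sigma$, up to sign. The equation $d\sigma=0$ then gives the stated
symmetries.

If they hold, write $G_{jk}=\partial a_k/\partial I_j$ with $a_k=0$ on one
slice $I={\rm const}$. The function
$\partial a_k/\partial J_l-\partial a_l/\partial J_k$ does not depend on $I$
and vanishes on this slice. Hence $a_k=\partial\Phi/\partial J_k$. The
converse is immediate.
\end{pf}

In the analytic case one can take $\Phi=F$. The system (\ref{hamel}) is
classical \cite{ha,jo}. A point of $\cal M$ defines the straight line
$w=I+\l J$ in the space of $(\l,w)$, and a leaf consists of the lines through
one point. Symplectic forms for which these sets are Lagrangian were related
by \'Alvarez Paiva \cite{ap} to the Finsler metrics whose geodesics are
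straight. So Tsiganov's condition is a form of Hilbert's fourth problem, and
in this section we claim only this identification. We shall use the plane
waves $\Phi=\varphi(\xi\cdot I,\,\xi\cdot J)$, $\xi\in\mathbb R^n$, which
solve (\ref{hamel}) for any $\varphi$.

\section{On the separated variables}

From now on $n\geq2$. We call an analytic family {\it separable} on an open
set if there are canonical coordinates $(y_i,\eta_i)$, possibly complex and
independent of $\l$, such that each form $\omega_i=dy_i\wedge d\eta_i$
vanishes on all leaves. This follows from any separated equations
$\Psi_i(y_i,\eta_i,I(\l),\l)=0$ in the sense of Sklyanin \cite{sk}, because
they make $dy_i$ and $d\eta_i$ dependent on a leaf. The Kepler change of time
preserves the leaves, so such variables separate the dual family too.

\begin{prop}
Let $I_1=H+\l v$ and $d_j\geq2$ for all $j\geq2$. If the family is separable
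near a regular point, then $dH\wedge dv\wedge d\{H,v\}=0$ there. In
particular, it is never separable if $H$ is a natural Hamilton function and
$v=v(q)$.
\end{prop}

\begin{pf}
Let $P_i$ be the projections of the cotangent space on the planes spanned by
$dy_i,d\eta_i$. The tangent space of a leaf has dimension $n$, and its
projection to each of the $n$ coordinate planes has dimension at most one. So
it is the sum of these projections. Its annihilator is therefore invariant
under $P_i$, and
\[
P_i\,dI_1(\l)=\sum_j a_j(\l)\,dI_j(\l).
\]
By regularity the $a_j$ are entire and the functions $\l^{d_j-1}a_j$ are
bounded at infinity. Hence $a_j=0$ for $j\geq2$, and $a_1$ does not depend on
$\l$. Thus $dH$ and $dv$ are eigenvectors of each $P_i$ with a common
eigenvalue. It follows that $H$ and $v$ are functions of a single pair
$(y_i,\eta_i)$, and then so is $\{H,v\}$.

Now let $H=\frac12\sum g^{jk}p_jp_k+V(q)$ and $v=v(q)$. The gradients of $H$,
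$v$ and $\{H,v\}$ in the momenta are $gp$, $0$ and $\pm g\,dv$. So the three
differentials are independent wherever $dv\neq0$ and $p$ is not proportional
to $dv$.
\end{pf}

As an example we take the second quartic potential of \cite[Section 7]{ts00}:
\[
I_1=p_1^2+p_2^2-\frac18\bigl(q_1^4+6q_1^2q_2^2+8q_2^4\bigr)
+\l\bigl(q_1^2+4q_2^2\bigr),\qquad I_2=A^2-\frac14B^2,
\]
\[
A=p_1^2+\l q_1^2-\frac18q_1^2\bigl(q_1^2+2q_2^2\bigr),\qquad
B=q_1(q_1p_2-2q_2p_1).
\]
Along the flow of $I_1$ we have $\dot A=-q_2B$ and $\dot B=-4q_2A$, so this
is a family of type $(1,2)$. At $q=(1,1)$, $p=(0,1)$ the determinant
$\partial(I_1,I_2)/\partial(p_1,p_2)$ equals $-2$ for all $\l$, and the
leading coefficients $q_1^2+4q_2^2$ and $q_1^4$ are independent. Hence almost
all points are regular.

It is remarked in \cite{ts00} that the separated variables of this system and
of its dual are different; see \cite{so} for recent work on such variables.
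Proposition 4 shows that no choice of separated variables is independent of
the coupling constant, even locally.

For pairs the obstruction involves two derivatives of $G$. Let $D$ stand for
differentiation in $I$ or in $J$, and introduce the tensors $C_D=DG$ and
$T_D=D^2G$. They are totally symmetric by Proposition 3. By a {\it frame} we
mean a complex basis $e_1,\dots,e_n$ that is orthonormal for $G$. The frames
depend on $\nu=n(n-1)/2$ parameters.

\begin{prop}
If a pair is separable near a regular point, then at this point there is a
frame such that, for both choices of $D$ and all $j<k$,
\begin{equation}\label{obs}
T_D(e_j,e_j,e_k,e_k)=2\,C_D(e_j,e_j,e_k)^2+2\,C_D(e_j,e_k,e_k)^2 .
\end{equation}
\end{prop}

\begin{pf}
We apply Proposition 3 to the forms $\omega_i$. They have rank two, so their
matrices are $m_i\otimes m_i$ for some covectors $m_i$, and
$G=\sum m_i\otimes m_i$. Let $e_j$ be the basis dual to $m_i$ at the given
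point. It is a frame.

The tensors $C^i=D(m_i\otimes m_i)$ and $T^i=D^2(m_i\otimes m_i)$ are totally
symmetric, and their sums over $i$ are $C_D$ and $T_D$. Let
$u,u'\in\ker m_i$ and let $\zeta$ be arbitrary. The Leibniz rule gives
\[
C^i(\zeta,u,u')=0,\quad C^i(\zeta,e_i,u)=(D_\zeta m_i)(u),\quad
T^i(\zeta,\zeta,u,u)=2\bigl((D_\zeta m_i)(u)\bigr)^2 .
\]
By the first formula and symmetry, $C^i$ vanishes whenever two of its
arguments lie in $\ker m_i$. So $C_D(e_j,e_j,e_k)=C^j(e_j,e_j,e_k)$. By the
other two formulae,
\[
T^i(e_j,e_j,e_k,e_k)=2\,C^i(e_j,e_i,e_k)^2\qquad\text{for }i\neq k .
\]
This is zero unless $i=j$, when it is the first term on the right of
(\ref{obs}). By symmetry $i=k$ gives the second term.
\end{pf}

In a series (\ref{ser}) of type $(1,\dots,1)$, the coefficients $c_{\a,1}$
and $c_{\a,3}$ with $|\a|=4$ make $T_I$ and $T_J$ arbitrary at $x_0$. They do
not affect $G$, $C_I$ or $C_J$ there. Each frame imposes $2\nu$ independent
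linear conditions on these coefficients, while the frames have only $\nu$
parameters. Hence the series of the pairs that are separable near $x_0$
satisfy a nontrivial algebraic equation. The St\"ackel pairs are thus
exceptional among all pairs.

\section{The Maupertuis-Jacobi transformation of deformed St\"ackel systems}

Non-separable pairs also exist globally, with a potential that depends on the
coordinates only. Let $Q$ be a closed connected analytic manifold. Let
$I_1,\dots,I_n$ be analytic functions on $T^*Q$ that are quadratic forms in
the momenta, with $I_1$ positive definite. Let $J_1,\dots,J_n$ be
functionally independent analytic functions on $Q$. We assume that on an open
dense set, in suitable local coordinates,
\begin{equation}\label{st}
\sum_k s_{ik}(q_i)\,(I_k+\l J_k)=p_i^2+\l V_i(q_i),\qquad\det(s_{ik})\neq0 .
\end{equation}
Examples are the flat torus with a potential $\sum V_i(q_i)$, all $V_i$ being
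nonconstant, and the Neumann system on the sphere.

Choose vectors $\xi^1,\dots,\xi^N\in\mathbb R^n$ such that the forms
$\xi^a\cdot I$ are positive definite and the tensors $(\xi^a)^{\otimes4}$
span all symmetric tensors of order four. This is possible because the fourth
powers of the vectors of any open set span that space. For real polynomials
$\chi_a$ of degree at most two we introduce new momenta
\begin{equation}\label{mom}
P=p+\sum_{a=1}^N\sqrt{\xi^a\cdot I}\;\chi_a(\xi^a\cdot J)\;d(\xi^a\cdot J).
\end{equation}

\begin{prop}
Let the coefficients of the $\chi_a$ be small. Then (\ref{mom}) is an
analytic diffeomorphism of $T^*Q\setminus0$, and the functions
$I'_k(P,q)=I_k(p,q)$ have the following properties with respect to the
canonical bracket in $(P,q)$.
\begin{itemize}
\item[(i)] $I_1'$ is the kinetic energy of a Finsler metric, and the
functions $I_k'+\l J_k$ are in involution for every $\l$.
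\item[(ii)] For every $E>\max J_1$ the geodesic flow of
$K=I_1'/(E-J_1)$ is integrable, with integrals $I_k'+KJ_k$, $k\geq2$.
\item[(iii)] For almost all choices of the coefficients, the family
$I'+\l J$ is not separable on any open set.
\end{itemize}
\end{prop}

\begin{pf}
The map $p\mapsto P$ is positively homogeneous of degree one, and it is
$C^2$-close to the identity on the compact set $I_1=1$. So it is a
diffeomorphism of each punctured fibre. The function $I_1'$ is positively
homogeneous of degree two, and its Hessian in $P$ is positive definite.

Put $\Phi=\sum_a\sqrt{\xi^a\cdot I}\,\psi_a(\xi^a\cdot J)$ with
$\psi_a'=\chi_a$. This is a sum of plane waves, and
$P\,dq=p\,dq+\sum_k(\partial\Phi/\partial J_k)\,dJ_k$. Let $s_i$ be the rows
of the St\"ackel matrix and $W_i=V_i'-s_i'\cdot J$. Differentiating
(\ref{st}), we find
\[
s_i\cdot dJ=W_i\,dq_i,\qquad
dp_i\wedge dq_i=g_i\,(s_i\cdot dI)\wedge(s_i\cdot dJ),\qquad
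g_i=\frac1{2p_iW_i}.
\]
Thus $(I,J)$ are coordinates on the dense set where all $p_iW_i\neq0$. There
$dP\wedge dq=\sum G_{jk}\,dI_j\wedge dJ_k$ with the symmetric matrix
\begin{equation}\label{G}
G=\sum_ig_i\,s_i\otimes s_i+\sum_a
\frac{\chi_a(\xi^a\cdot J)}{2\sqrt{\xi^a\cdot I}}\;\xi^a\otimes\xi^a .
\end{equation}
Proposition 3 and continuity give (i). The functions in (ii) are independent
on the same set. On their level set with $K=\l$ we have
$I_1'+\l J_1=\l E$, so this level set is a leaf. This proves (ii).

To prove (iii), fix a point $(p,q)$ of this set at which
$W_1/p_1^3+W_2/p_2^3\neq0$. As parameters we take the vectors
$\chi,\chi',\chi''$ formed by the values of the $\chi_a$ and of their
derivatives at $\xi^a\cdot J(q)$, and we allow them to be complex. By
(\ref{G}), the tensors $G$, $C_I$, $T_I$ depend only on $\chi$, the tensor
$C_J$ only on $\chi'$, and $T_J$ only on $\chi''$. The affine map
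$\chi''\mapsto T_J$ is onto the symmetric tensors.

First let $\chi=0$. When $J$ is fixed, $q$ is fixed and $g_i$ is proportional
to $(s_i\cdot I)^{-1/2}$. So in the basis $u_i$ dual to $\sqrt{g_i}\,s_i$ the
tensors $C_I$ and $T_I$ are diagonal, with entries $\gamma_i$ and
$3\gamma_i^2$, where $\gamma_i^2=W_i/2p_i^3$. For a frame with
$e_{1,2}=(u_2\pm u_1)/\sqrt2$, the two sides of (\ref{obs}) with $D=I$,
$j=1$, $k=2$ are
\[
\tfrac34(\gamma_1^2+\gamma_2^2)\qquad\text{and}\qquad
\tfrac12(\gamma_1^2+\gamma_2^2).
\]
They are different by the choice of the point.

The set of $\chi$ for which some frame violates (\ref{obs}) with $D=I$ is
constructible, and we have just seen that it contains a neighbourhood of
zero. Hence it contains the complement of an algebraic hypersurface. Fix
$\chi$ in this complement, and any $\chi'$.

The variety of frames has two irreducible components of dimension $\nu$. They
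are exchanged by $e_1\mapsto-e_1$, which preserves (\ref{obs}). So the frames
satisfying (\ref{obs}) with $D=I$ form a set of dimension less than $\nu$.
For each of them, (\ref{obs}) with $D=J$ imposes $\nu$ independent linear
conditions on $\chi''$. The admissible $\chi''$ therefore lie in a proper
subvariety.

By Proposition 5 and Fubini's theorem, the real parameters for which the
family is separable near the chosen point have measure zero. We finish by
applying this to a countable dense set of points.
\end{pf}

\section{The quantum change of time}

The quantum version of the transformation \cite{kmp} starts from operators
that commute for all values of the coupling constant. We show that formally
and locally they always exist. Fix canonical coordinates near $x_0$. Let
$\cal A$ be the algebra of formal series in $\hbar$ whose coefficients are
germs of analytic functions at $x_0$, with the Moyal product. We normalize
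the commutator so that $[a,b]=\{a,b\}+O(\hbar^2)$. For $a,b$ independent of
$\hbar$ it contains only even powers of $\hbar$.

\begin{prop}
For every regular family there are polynomials
$\widehat I_j(\l)=I_j(\l)+O(\hbar^2)$ in ${\cal A}[\l]$, of the same degrees
$d_j$, that commute with each other for all $\l$.
\end{prop}

\begin{pf}
We construct the even powers of $\hbar$ by induction. Suppose that
\[
[\widehat I_j,\widehat I_k]=\hbar^{2r}\beta_{jk}+O(\hbar^{2r+2}),\qquad
r\geq1 .
\]
Here $\beta_{jk}$ is a polynomial in $\l$ of degree at most $d_j+d_k$. Put
$X_j=\{I_j(\l),\cdot\,\}$. It suffices to find polynomials $\phi_j$ of degree
at most $d_j$ with
\begin{equation}\label{coh}
X_j\phi_k-X_k\phi_j=-\beta_{jk},
\end{equation}
and to add $\hbar^{2r}\phi_j$ to $\widehat I_j$.

In the coordinates of Section 2 we have $X_j=\partial/\partial\pi_j^+$ and
$\l^{-d_j}X_j=\partial/\partial\pi_j^-$. By the Jacobi identity, $\beta$ is a
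closed two-form on the leaves. By (b), the equations (\ref{coh}) have a
solution $\phi_j^+$ holomorphic on $D^+$. Applying (b) to
$\l^{-d_j-d_k}\beta_{jk}$, we get another solution $\l^{d_j}\phi_j^-$ with
$\phi^-_j$ holomorphic on $D^-$.

On $\Gamma$ the difference of these solutions is a closed one-form on the
leaves, so $\phi_j^+-\l^{d_j}\phi_j^-=X_jg$ for some $g$. Split the Laurent
series as $g=g^+-g^-$, with $g^\pm$ holomorphic on $D^\pm$. Then
\[
\phi_j=\phi_j^+-X_jg^+=\l^{d_j}\bigl(\phi_j^--\l^{-d_j}X_jg^-\bigr)
\]
solves (\ref{coh}). It is entire in $\l$ and grows at most as $\l^{d_j}$, so
it is the required polynomial.
\end{pf}

The dual operators are now obtained with the ordering of \cite{kmp}. For
completeness we include the argument. Let $d_1=1$, and add $\l$ to
$\widehat I_1$ as in Section 3, so that it becomes $\widehat H+\l\hat v$ with
$\hat v$ invertible. Put $\widehat\Lambda=\hat v^{-1}(E-\widehat H)$. For
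$U=\sum U_s\l^s$ write $U^\circ=\sum U_s\widehat\Lambda^s$. Then
$(U'U)^\circ=\sum U'_s\,U^\circ\widehat\Lambda^s$.

Apply this rule to the commuting polynomials $\hat v(\l-\widehat\Lambda)$ and
$\widehat I_j$, in both orders. It gives
$\hat v\,(\widehat I_j^\circ\widehat\Lambda-\widehat\Lambda\widehat I_j^\circ)=0$.
Consequently
$(\widehat I_k\widehat I_j)^\circ=\widehat I_k^\circ\widehat I_j^\circ$, and
the elements $\widehat\Lambda,\widehat I_2^\circ,\dots,\widehat I_n^\circ$
commute. They quantize the dual family of Proposition 2.

\section{Conclusion}

Near regular points, the problem of \cite{ts99,ts00} now has a complete
solution in the class of integrals polynomial in the coupling constant. The
changes of time of a given system are obtained from (\ref{main}), with the
coefficients of (\ref{ser}) as free parameters. Sections 5--7 show that
separability is a special property of such a family, while formal
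quantizability is automatic.

The classification is local and analytic, apart from the smooth statement of
Proposition 3 and the global examples of Proposition 6. It does not cover
families without regular points, such as pairs with functionally dependent
$I$ and $J$. In general the function $v$ depends on the momenta, and we do
not know which series (\ref{ser}) give integrals polynomial in the momenta.
It would also be interesting to find the gluing functions of the Toda
lattices directly from their spectral curves.

\begin{thebibliography}{99}

\bibitem{ts99} A.V. Tsiganov, Canonical transformations of the extended phase
space, Toda lattices and St\"ackel family of integrable systems,
arXiv:solv-int/9909006.

\bibitem{ts00} A.V. Tsiganov, The Maupertuis principle and integrable
systems, arXiv preprint, September 2000.

\bibitem{hgdr} J. Hietarinta, B. Grammaticos, B. Dorizzi and A. Ramani,
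Coupling-constant metamorphosis and duality between integrable Hamiltonian
systems, {\it Phys. Rev. Lett.} {\bf 53} (1984) 1707.

\bibitem{bkm} C.P. Boyer, E.G. Kalnins and W. Miller, St\"ackel-equivalent
integrable Hamiltonian systems, {\it SIAM J. Math. Anal.} {\bf 17} (1986)
778.

\bibitem{sb} A. Sergyeyev and M. B\l{}aszak, Generalized St\"ackel transform
and reciprocal transformations for finite-dimensional integrable systems,
arXiv:0706.1473.

\bibitem{kmp} E.G. Kalnins, W. Miller and S. Post, Coupling constant
metamorphosis and $N$th order symmetries in classical and quantum mechanics,
arXiv:0908.4393.

\bibitem{lr} U. Lindstr\"om and M. Ro\v{c}ek, New hyperk\"ahler metrics and
new supermultiplets, {\it Comm. Math. Phys.} {\bf 115} (1988) 21.

\bibitem{ir} I.T. Ivanov and M. Ro\v{c}ek, Supersymmetric $\sigma$-models,
twistors, and the Atiyah-Hitchin metric, arXiv:hep-th/9512075.

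\bibitem{bi} R. Bielawski, Twistor quotients of hyperk\"ahler manifolds,
arXiv:math/0006142; Line bundles on spectral curves and the generalised
Legendre transform construction of hyperk\"ahler metrics, arXiv:0806.0510.

\bibitem{za} I. Zakharevich, Kronecker webs, bihamiltonian structures, and
the method of argument translation, arXiv:math/9908034.

\bibitem{ha} G. Hamel, \"Uber die Geometrieen, in denen die Geraden die
K\"urzesten sind, {\it Math. Ann.} {\bf 57} (1903) 231.

\bibitem{jo} F. John, The ultrahyperbolic differential equation with four
independent variables, {\it Duke Math. J.} {\bf 4} (1938) 300.

\bibitem{ap} J.C. \'Alvarez Paiva, Symplectic geometry and Hilbert's fourth
problem, {\it J. Differential Geom.} {\bf 69} (2005) 353.

\bibitem{sk} E.K. Sklyanin, Separation of variables: new trends, {\it Progr.
Theor. Phys. Suppl.} {\bf 118} (1995) 35.

\bibitem{so} N. Sottocornola, Separation coordinates in a Hamiltonian quartic
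system, {\it Ital. J. Pure Appl. Math.} {\bf 49} (2023) 560.

\end{thebibliography}
\end{document}
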